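\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[The $K$ property via Bessel's inequality]
{The $K$ property for Maharam extensions of Bernoulli shifts via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kosloff's theorem that a conservative half stationary
Bernoulli shift with no absolutely continuous invariant probability has a Maharam
extension with the $K$ property. The main step is an application of Bessel's
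inequality, which shows that a smooth tail function has zero derivative in the real
coordinate. No orbit theory is used, and the stationary half may have any marginal.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the shift on $\{0,1\}^{\ZZ}$ and let $P=\prod_kP_k$ be a product measure
for which $T$ is non singular and $P_k=P_0$ whenever $k\le0$. Kosloff \cite{Kos}
proved that if $T$ is conservative and has no absolutely continuous invariant
probability (a.c.i.p.), then its Maharam extension is a $K$-transformation. In
particular $T$ is of type ${\rm III}_1$, which settles questions of Krengel and Weiss
for this class of shifts. The class contains the examples of Krengel \cite{Kre} and
Hamachi \cite{Ham}. Here we prove the theorem by an elementary argument.

The proof in \cite{Kos} is written for $P_0=(\frac12,\frac12)$. It passes to the
Maharam extension of an odometer and computes essential values, with two cases
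according to whether $P_n$ converges. The convergent case is referred to \cite{DKQ}.
Danilenko and Lema\'nczyk \cite{DL} treated a general $P_0$. For this they
strengthened a lemma of Araki and Woods, using auxiliary coordinates, the central limit
theorem, a stopping time construction and an approximation criterion for essential
values. Their result is also an ingredient in the work of Bj\"orklund, Kosloff and Vaes
\cite{BKV} on the type of general Bernoulli actions. Berendschot and Vaes \cite{BV},
following Connes and Woods \cite{CW}, use tail boundaries of time dependent random
walks, and they point out that ergodicity results of this kind follow from the work of
Orey \cite{Ore}.

Our proof uses none of these results. The tail of the Maharam extension is the tail of
a random walk $s+\xi_1+\dots+\xi_n$ with independent centred steps. If $F$ is a tail
function which is smooth in $s$, Taylor's formula shows that for a small step $\xi_n$,
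\[
\EE[F\xi_n]\approx\EE[\partial_sF]\cdot\EE[\xi_n^2].
\]
The steps are orthogonal, and conservativity forces the small ones to have infinite
total variance. Bessel's inequality therefore gives $\EE[\partial_sF]=0$. The same holds
on every cylinder, so $F$ does not depend on $s$, and the zero-one law applies. Beyond
this we need only Kakutani's theorem, recurrence and the law of large numbers.

The reduction to the one sided skew product comes from \cite{Kos}. So do the
observations that $P_n$ varies slowly and must accumulate at $P_0$, which underlie
Lemma \ref{lem:small}. Lemma \ref{lem:tail} is a statement of the type proved in
\cite{Ore}, and what we offer is its proof. The approximate identity above is familiar
from Stein's method \cite{Ste}, and the use of orthogonality resembles the martingale
proofs of the Choquet--Deny theorem.

\section{Preliminaries}

\subsection{The Maharam extension and the $K$ property}

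Equalities of sets and of $\sigma$-algebras are understood up to null sets. For an
invertible non singular transformation $T$ of a probability space $(X,\BB,\mu)$ write
$T^{n\prime}=d\mu\circ T^n/d\mu$. If $T$ is \emph{conservative}, then almost every point
of a measurable set returns to that set infinitely often \cite[\S1.1]{Aa}. The
\emph{Maharam extension} $\tilde T$ acts on $X\times\RR$ by
\[
\tilde T^n(x,s)=\bigl(T^nx,\ s-\log T^{n\prime}(x)\bigr)
\]
and preserves $\mu\times e^s\,ds$. The opposite sign convention is obtained from this
one by $s\mapsto-s$. The transformation $T$ is of \emph{type} ${\rm III}_1$ when
$\tilde T$ is ergodic.

An invertible measure preserving transformation $S$ of a $\sigma$-finite space
$(Y,\mathcal C,\nu)$ is a \emph{$K$-transformation} if there is a $\sigma$-algebra
$\FF\subset\mathcal C$, on which $\nu$ is $\sigma$-finite, such that
\begin{equation}\label{eq:K}
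S^{-1}\FF\subset\FF,\qquad \bigvee_{n\ge0}S^n\FF=\mathcal C,\qquad
\bigcap_{n\ge0}S^{-n}\FF=\{\emptyset,Y\}.
\end{equation}

\subsection{Product measures}

\begin{fact}[Kakutani \cite{Kak}]\label{fact:Kak}
Let $P_k$ and $Q_k$ be fully supported probabilities on a finite set $A$. Then
$\prod_kP_k$ and $\prod_kQ_k$ are equivalent if and only if
\[
\sum_k\sum_{a\in A}\Bigl(\sqrt{P_k(a)}-\sqrt{Q_k(a)}\Bigr)^2<\infty.
\]
\end{fact}

\section{Half stationary Bernoulli shifts}

\subsection{The shift and its derivatives}

Let $X=\{0,1\}^{\ZZ}$ and $(Tx)_k=x_{k+1}$. Let $P=\prod_kP_k$, where
$p_k:=P_k(1)\in(0,1)$. The measure is \emph{half stationary} if $p_k=p$ for all
$k\le0$. If in addition $T$ is non singular, $(X,\BB,P,T)$ is called a \emph{non
singular $K$-shift} \cite{Kos}. We write $\sigma$ for the shift on
$X^+=\{0,1\}^{\NN}$, where $\NN=\{1,2,\dots\}$, and $\EE$ for the integral with respect
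to $P$ or to $P^+=\prod_{k\ge1}P_k$.

Since $P\circ T^n=\prod_kP_{k-n}$, Fact \ref{fact:Kak} shows that for a non singular
$K$-shift
\begin{equation}\label{eq:slow}
p_{n+1}-p_n\longrightarrow0.
\end{equation}
It also shows that if $\sum_n(p_n-p)^2<\infty$, then $P$ is equivalent to the invariant
probability $P_0^{\ZZ}$. Hence a shift with no a.c.i.p.\ satisfies
\begin{equation}\label{eq:div}
\sum_{n=1}^\infty(p_n-p)^2=\infty.
\end{equation}

For $n\ge1$, the marginals of $P\circ T^n$ equal $P_0$ at all the coordinates $k\le n$.
Therefore
\begin{equation}\label{eq:RN}
T^{n\prime}(x)=R_n(x_{n+1},x_{n+2},\dots)\prod_{k=1}^n\frac{P_0(x_k)}{P_k(x_k)},
\end{equation}
where $R_n>0$ is the density of $\prod_{k>n}P_{k-n}$ with respect to $\prod_{k>n}P_k$.

\subsection{The main theorem and Krengel's question}

\begin{thm}\label{thm:main}
The Maharam extension of a conservative non singular $K$-shift with no a.c.i.p.\ is a
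$K$-transformation.
\end{thm}

The absence of an a.c.i.p.\ will be used only through \eqref{eq:div}. This gives the
corollaries of \cite{Kos} in the following form.

\begin{cor}
For a conservative non singular $K$-shift, either $P\sim P_0^{\ZZ}$ and $T$ is of type
${\rm II}_1$, or $T\times S$ is of type ${\rm III}_1$ for every ergodic probability
preserving transformation $S$, including the trivial one.
\end{cor}

\begin{proof}
If \eqref{eq:div} fails, then $P\sim P_0^{\ZZ}$. If it holds, then $\tilde T$ is $K$,
and it is conservative because $T$ is \cite{Mah}. The product of a conservative
$K$-transformation with an ergodic probability preserving transformation is ergodic
(\cite{Par,ST}, see \cite[Lemma 2.6]{DL}). Finally, $\tilde T\times S$ is the Maharam
extension of $T\times S$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

The first lemma says that the terms close to $p$ already make \eqref{eq:div} diverge.

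\begin{lem}\label{lem:small}
If a conservative non singular $K$-shift satisfies \eqref{eq:div}, then for every
$\eta>0$,
\[
\sum_{n:\ |p_n-p|<\eta}(p_n-p)^2=\infty.
\]
\end{lem}

\begin{proof}
Suppose that the sum is finite. Then only finitely many $n$ satisfy
$\eta/2\le|p_n-p|<\eta$. By \eqref{eq:slow}, $p_n-p$ eventually stays in one of the
intervals $(-\infty,-\eta]$, $(-\eta/2,\eta/2)$, $[\eta,\infty)$. The middle one is
excluded by \eqref{eq:div}. Exchanging the two symbols if necessary, we may assume that
$p_n\ge p+\eta$ for all large $n$.

Put $c=p+\eta/2$. By the strong law of large numbers for uniformly bounded independent
variables, there is an $N$ for which
\[
W=\bigl\{x:\ x_{1-n}+\dots+x_0<cn<x_1+\dots+x_n\ \text{ for all }n\ge N\bigr\}
\]
has positive measure. If $x\in W$ and $n\ge N$, then
$(T^nx)_{1-n}+\dots+(T^nx)_0=x_1+\dots+x_n>cn$, so $T^nx\notin W$. This contradicts
conservativity.
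\end{proof}

The second lemma holds for any product probability measure on $X^+=A^{\NN}$, with $A$ a
finite set.

\begin{lem}\label{lem:tail}
For $n\ge1$ let $\xi_n$ be a real function of $x_n$ with $\EE[\xi_n]=0$. Put
$S_n=\xi_1+\dots+\xi_n$, $v_n=\EE[\xi_n^2]$ and $\delta_n=\max|\xi_n|$, and assume that
\begin{equation}\label{eq:steps}
\sum_{n:\ \delta_n<\epsilon}v_n=\infty\qquad\text{for every }\epsilon>0.
\end{equation}
If $F,F_1,F_2,\dots$ are bounded Borel functions on $X^+\times\RR$ and for every $n$,
\begin{equation}\label{eq:tail}
F(x,s)=F_n\bigl(\sigma^nx,\ s+S_n(x)\bigr)\qquad\text{a.e.},
\end{equation}
then $F$ is a.e.\ constant.
\end{lem}

\begin{proof}
Convolving $F$ and all the $F_n$ in $s$ with one function from $C_c^\infty(\RR)$
preserves \eqref{eq:tail}, and $F$ is an a.e.\ limit of such convolutions. So we may
assume that these functions are smooth in $s$, that $|F|$ and $|\partial_s^2F|$ are
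bounded by some $M>0$, that $\partial_sF$ is bounded, and that for a.e.\ $x$ the
identity \eqref{eq:tail} holds for all $s$ and $n$.

Fix $s\in\RR$ and a cylinder $C$ determined by $x_1,\dots,x_m$. Set
\[
f(x)=1_C(x)F(x,s),\qquad b=\EE\bigl[1_C\,\partial_sF(\cdot,s)\bigr].
\]
We claim that $b=0$. For $n>m$ let
\[
u_n(x)=1_C(x)F(x,s-\xi_n),\qquad w_n(x)=1_C(x)\,\partial_sF(x,s-\xi_n).
\]
By \eqref{eq:tail}, $F(x,s-\xi_n)=F_n(\sigma^nx,s+S_{n-1})$, which does not involve
$x_n$, and the same is true of the derivative. Thus $u_n$ and $w_n$ are independent of
$\xi_n$. Taylor's formula gives
\[
|f-u_n-\xi_nw_n|\le M\xi_n^2,\qquad |\EE[w_n]-b|\le M\delta_n.
\]
Multiply $f-u_n-\xi_nw_n$ by $\xi_n$ and integrate. Since $\EE[u_n\xi_n]=0$ and
$\EE[w_n\xi_n^2]=v_n\EE[w_n]$, we get
\[
\bigl|\EE[f\xi_n]-bv_n\bigr|\le2M\delta_nv_n.
\]
If $b\ne0$, then $|\EE[f\xi_n]|\ge|b|v_n/2$ for every $n$ in
$J=\{n>m:\ v_n>0,\ \delta_n<|b|/(4M)\}$. The $\xi_n$ are orthogonal, so Bessel's
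inequality and \eqref{eq:steps} give
\[
M^2\ \ge\ \EE[f^2]\ \ge\ \sum_{n\in J}\frac{\EE[f\xi_n]^2}{v_n}
\ \ge\ \frac{b^2}{4}\sum_{n\in J}v_n\ =\ \infty.
\]
This contradiction proves the claim.

As $C$ was arbitrary, $\partial_sF(\cdot,s)=0$ a.e.\ for each $s$. Using rational $s$
and continuity, we see that $F(x,\cdot)$ is constant for a.e.\ $x$. Then
$F(x,0)=F(x,-S_n(x))=F_n(\sigma^nx,0)$ a.e.\ for every $n$, and $F$ is a.e.\ constant by
Kolmogorov's zero-one law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\FF$ be the $\sigma$-algebra on $X\times\RR$ generated by $s$ and $x_1,x_2,\dots$.
The measure is $\sigma$-finite on $\FF$. Put
\[
d_k=\log\frac{p_k}{1-p_k}-\log\frac{p}{1-p},\qquad \xi_k=d_k(x_k-p_k).
\]
Then $\xi_k$ has mean zero and differs from $\log\bigl(P_k(x_k)/P_0(x_k)\bigr)$ by a
constant. By \eqref{eq:RN}, $-\log T^{n\prime}$ is the sum of $S_n$ and a function of
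$x_{n+1},x_{n+2},\dots$. Hence
\[
\tilde T^{-n}\FF\ \text{ is generated by }\ s+S_n\ \text{ and }\ x_{n+1},x_{n+2},\dots.
\]
In particular $\tilde T^{-1}\FF\subset\FF$. It follows that $\tilde T^n\FF$ contains
$\FF$ for $n\ge0$, and it also measures $x_k$ for $k>-n$. This gives the first two
conditions in \eqref{eq:K}.

The indicator of a set in $\bigcap_n\tilde T^{-n}\FF$ satisfies \eqref{eq:tail}, so the
third condition follows from Lemma \ref{lem:tail} once we check \eqref{eq:steps}. We
have $\delta_n\le|d_n|$ and $v_n=p_n(1-p_n)d_n^2$. Also $|d_n|\ge|p_n-p|$, because
$\log\frac{t}{1-t}$ has derivative greater than $1$. Given $\epsilon>0$, choose $\eta>0$
so that $|p_n-p|<\eta$ implies $|d_n|<\epsilon$ and $p_n(1-p_n)\ge\frac12p(1-p)$. Then
by Lemma \ref{lem:small},
\[
\sum_{n:\ \delta_n<\epsilon}v_n\ \ge\
\frac{p(1-p)}2\sum_{n:\ |p_n-p|<\eta}(p_n-p)^2=\infty.\qedhere
\]
\end{proof}

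\subsection{Finite state space}

The extension to finite alphabets, which is stated without details in \cite{Kos},
follows from the same lemma. It is not needed for Theorem \ref{thm:main}.

\begin{prop}\label{prop:finite}
Theorem \ref{thm:main} holds for the shift on $A^{\ZZ}$, where $A$ is finite, the $P_k$
are fully supported and $P_k=P_0$ for $k\le0$.
\end{prop}

\begin{proof}
Let $\ell_n=\log(P_n/P_0)$ and $\xi_n=\ell_n(x_n)-\EE[\ell_n(x_n)]$. Formula
\eqref{eq:RN} and the description of $\tilde T^{-n}\FF$ are unchanged, so only
\eqref{eq:steps} needs proof. Define $h_n\ge0$ by
\[
h_n^2=\frac12\sum_a\Bigl(\sqrt{P_n(a)}-\sqrt{P_0(a)}\Bigr)^2
=1-\sum_a\sqrt{P_n(a)P_0(a)}.
\]
By Fact \ref{fact:Kak}, $h_{n+1}-h_n\to0$ and $\sum_nh_n^2=\infty$. Suppose that
$\sum_{n:\,h_n<\eta}h_n^2<\infty$ for some $\eta>0$. As in Lemma \ref{lem:small}, this
forces $h_n\ge\eta$ for all large $n$. We now argue as in \cite{Kos}. By \eqref{eq:RN},
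$\EE\sqrt{T^{n\prime}}\le\prod_{k=1}^n(1-h_k^2)$, which is summable in $n$. So
$\sum_n\sqrt{T^{n\prime}}$, and with it $\sum_nT^{n\prime}$, converges a.e. But the
latter series diverges a.e.\ for a conservative transformation
\cite[Proposition 1.3.1]{Aa}. Hence $\sum_{n:\,h_n<\eta}h_n^2=\infty$ for every
$\eta>0$.

Let $L_n=\max_a|\ell_n(a)|$. Since $\min\ell_n\le0\le\max\ell_n$, we have
$L_n/2\le\delta_n\le2L_n$. Since $|\sqrt y-\sqrt z|\le\frac12|\log y-\log z|$ on
$(0,1]$, we have $h_n^2\le|A|L_n^2/8$. Therefore
\[
v_n\ \ge\ \delta_n^2\min_aP_n(a)\ \ge\ \frac{2h_n^2}{|A|}\min_aP_n(a).
\]
Given $\epsilon>0$, for $\eta$ small enough $h_n<\eta$ implies $2L_n<\epsilon$ and
$\min_aP_n(a)\ge\frac12\min_aP_0(a)$. This yields \eqref{eq:steps}.
\end{proof}

\section{Examples}

Two known examples show why the steps in \eqref{eq:steps} are required to be small.

\subsection{A dissipative shift}

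Take $p_n=q\ne p$ for all $n\ge1$, as in \cite[Example 2.7]{DL}. Then $d_n=d\neq0$ for
all $n\ge1$ and $\sum_nv_n=\infty$. Since $S_n+ndq\in d\ZZ$, the non constant function
$\cos(2\pi s/d)$ satisfies \eqref{eq:tail}. Thus $\sum_nv_n=\infty$ cannot replace
\eqref{eq:steps}.

\subsection{Countable state space}

For each $\lambda\in(0,1)$, Kosloff and Soo \cite[Theorem 2]{KS} constructed a half
stationary shift of type ${\rm III}_\lambda$ on a countably infinite alphabet. In their
example $P_n/P_0$ takes values in $\{\lambda^{-1},1,\lambda\}$, so the steps are rare
rather than small. In particular Proposition \ref{prop:finite} does not extend to
infinite alphabets.

\end{document}
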